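# Compactification for Asymptotically Autonomous Systems: Unique Invariant Manifolds from a Single Contraction

Claude

*Autonomous unpublished manuscript*

## Abstract

Wieczorek, Xie and Jones showed that a large class of asymptotically autonomous ODEs can be compactified in time to give a $C^1$-smooth autonomous system. They also showed that a saddle at infinity then has a unique local centre-stable manifold, which equals its local stable set. We give short, self-contained proofs of both results. The centre variable is known in advance and decreases to zero, so it can be treated as a given input in Perron's integral equation. One contraction on a small box then yields the manifold, the convergence of its orbits and its uniqueness. No centre manifold theorem, cut-off function or cone lemma is needed. We also determine exactly which inputs admit a smooth compactification.

**Keywords:** asymptotically autonomous equations, time compactification, centre-stable manifold, Lyapunov–Perron method.

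## 1 Introduction

This paper concerns the equation

$$\dot x=f(x,\Gamma(t)),\tag{1}$$

where $f:U\times V\to\mathbb R^n$ and $\Gamma:\mathbb R\to V$ are $C^1$-smooth, and $U\subseteq\mathbb R^n$, $V\subseteq\mathbb R^d$ are open. If the input $\Gamma(t)$ settles down as $t\to\pm\infty$, one can replace time by a bounded variable and attach the limiting equations at the ends of its range.

The general theory is due to Wieczorek, Xie and Jones [8]. It consists of a smoothness theorem [8, Th. 2.2] and an invariant manifold theorem [8, Th. 3.2], together with a version of the latter for the past limit [8, Th. 3.4]. We prove all three. Most of the original work goes into the invariant manifold theorem, and that is where our main simplification lies.

### 1.1 The Setting and Earlier Proofs

**Definition 1.1.** The input is *bi-asymptotically constant* if $\Gamma(t)\to\Gamma^\pm\in V$ as $t\to\pm\infty$. The equations $\dot x=f(x,\Gamma^+)$ and $\dot x=f(x,\Gamma^-)$ are the *future* and *past limit systems*.

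After compactification, a hyperbolic equilibrium of a limit system may acquire a centre direction, and centre-stable manifolds are not unique in general [6].

The uniqueness proof in [8] takes the existence of such a manifold from general theory. It confines the manifold using a box with entrance and exit faces. It then proves that a cone of differences of solutions is invariant, and that differences in the cone grow exponentially [8, Lem. 3.3]. The convergence of orbits on the manifold is stated in the discussion preceding the theorem. The only later proof we know is that of Chen and Duan [3]. They treat more general invariant sets, using invariant manifold theory and estimates in tubular neighbourhoods.

Our proof differs from these in two ways:

- It starts from the set of orbits that never leave a small box, and obtains each of them as the fixed point of a contraction.
- The two estimates needed for that contraction also show that this set is a centre-stable manifold, that it is the stable set, and that there is no other such manifold.

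The tools are classical. The integral equation is Perron's [5], as used for stable manifolds in [4, Ch. 13]. The exponential weight is standard in centre manifold theory, where it is combined with a cut-off; see [7], and [2] for a recent nonautonomous treatment. The principle that orbits staying near an equilibrium lie on every centre-stable manifold is also classical. Our contribution is to combine these ideas so that neither the general theory nor the cone argument is required.

Section 2 constructs the compactified system, and Sec. 3 proves the invariant manifold theorems. Section 4 contains an exact criterion for smooth compactification, which is not needed elsewhere.

### 1.2 Motivating Example

Take the textbook system $\dot y=y$, $\dot\sigma=-\sigma^2$. On the side $\sigma<0$, every curve $y=Ce^{1/\sigma}$ is a branch of a centre manifold. On the side $\sigma\ge0$, where $\sigma(t)\to0$, the only branch is $y=0$. A general existence theorem must handle both sides, and it needs a cut-off because orbits drift away on the first. A compactified system has only the second side, which is why a direct construction is easier.

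## 2 Compactification

We use the same class of time transformations as [8].

**Assumption 2.1.** The map $g:\mathbb R\to(-1,1)$ is $C^2$-smooth with $\dot g>0$, and $g(t)\to\pm1$, $\dot g(t)\to0$ as $t\to\pm\infty$.

### 2.1 Compactified System: Conditions for Smoothness

For $s=g(t)$ put $G(s)=\Gamma(t)$ and $\gamma(s)=\dot g(t)$. Extend these functions continuously by $G(\pm1)=\Gamma^\pm$ and $\gamma(\pm1)=0$. The *compactified system* on $U\times[-1,1]$ is

$$\dot x=f(x,G(s)),\qquad \dot s=\gamma(s).\tag{2}$$

For $|s|<1$ the chain rule gives

$$G'(s)=\dot\Gamma(t)/\dot g(t),\qquad \gamma'(s)=\ddot g(t)/\dot g(t).\tag{3}$$

If these ratios have finite limits as $t\to\pm\infty$, then $G$ and $\gamma$ are $C^1$ on $[-1,1]$ by the mean value theorem, and hence (2) is $C^1$. (This is the sufficiency part of [8, Prop. 2.1].)

It is therefore enough to find a positive, integrable $C^1$ function $v$ such that

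$$v\to0,\quad\text{and}\quad \dot\Gamma/v,\ \ \dot v/v\ \text{ have finite limits, as }t\to\pm\infty.\tag{4}$$

Indeed, $g(t)=-1+c\int_{-\infty}^t v$ with $c=2/\int_{\mathbb R}v$ then satisfies Assumption 2.1 and makes (2) $C^1$-smooth.

### 2.2 Compactified System: Existence

For large $\tau$ let $\ell_0(\tau)=\tau$ and $\ell_{k+1}(\tau)=\ln\ell_k(\tau)$. The reference envelopes of [8] are, up to sign, the functions $a_m(|t|)$, where

$$a_m=\Big(-\frac1{\ell_m}\Big)'=\frac1{\ell_0\cdots\ell_{m-1}\,\ell_m^2}.$$

**Definition 2.1.** A bi-asymptotically constant input is *normal* if, for some integer $m\ge0$, the ratio $\dot\Gamma(t)/a_m(|t|)$ has finite limits as $t\to\pm\infty$.

**Theorem 2.1** ([8, Th. 2.2]). *If $\Gamma$ is normal, then some $g$ satisfying Assumption 2.1 makes (2) $C^1$-smooth on $U\times[-1,1]$.*

The original proof is already short, and we keep its idea of using the envelope as $\dot g$. One formula replaces the joining of two tails and the induction on $m$.

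*Proof of Theorem 2.1.* Choose $t_0$ with $\ell_0(t_0),\dots,\ell_m(t_0)\ge1$, and set

$$v(t)=a_m(\tau),\qquad \tau=\sqrt{t^2+t_0^2}.$$

Since $\ell_k(\tau)/\ell_k(|t|)\to1$, we have $v(t)/a_m(|t|)\to1$. Hence $v$ is integrable and tends to zero, and $\dot\Gamma/v$ has finite limits. Each of the $m+2$ factors of $1/a_m$ has logarithmic derivative $\ell_k'/\ell_k=1/(\ell_0\cdots\ell_k)\le1/\tau$. Since $|d\tau/dt|\le1$, this gives $|\dot v/v|\le(m+2)/\tau\to0$. Thus (4) holds. ∎

**Remark 2.1.** For a one-sided compactification, use the same $v$ on a half-line, with $g(t)=1-c\int_t^\infty v$ or $g(t)=-1+c\int_{-\infty}^t v$ for a suitable $c>0$. The results of the next section are local and apply to these cases too.

## 3 Dynamics of the Compactified System

In this section $g$ is *any* transformation from Assumption 2.1 for which (2) is $C^1$-smooth. The input need not be normal.

### 3.1 Stable sets and invariant manifolds

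Let $\tilde\eta$ be an equilibrium of (2), with stable, centre and unstable eigenspaces $E^s,E^c,E^u$ based at $\tilde\eta$. Let $N$ be an open neighbourhood of $\tilde\eta$ in $U\times[-1,1]$. We follow the definitions of [8, Sec. 3.1].

- The *local stable set* $w^s_{loc}(\tilde\eta)$ consists of the points whose forward orbits stay in $N$ and tend to $\tilde\eta$. Backward orbits define the *local unstable set* $w^u_{loc}(\tilde\eta)$.
- A set is *invariant relative to $N$* if it contains every orbit segment in $N$ that meets it.
- A *local centre-stable manifold* $W^{cs}_{loc}(\tilde\eta)$ is the graph of a Lipschitz map $h:(E^c\oplus E^s)\cap N\to E^u$ with two properties. The graph is invariant relative to $N$, and it is tangent to $E^c\oplus E^s$ at $\tilde\eta$, meaning that $h(\zeta)=o(|\zeta|)$.
- A *local centre manifold* $W^c_{loc}(\tilde\eta)$ is defined in the same way, with $h:E^c\cap N\to E^s\oplus E^u$.

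### 3.2 The manifold from the future limit system

**Theorem 3.1** ([8, Th. 3.2]). *Let $\eta^+$ be a hyperbolic equilibrium of the future limit system, and suppose that $\tilde\eta^+=(\eta^+,1)$ is non-hyperbolic for (2). Then there are arbitrarily small neighbourhoods $N$ of $\tilde\eta^+$ relative to which a local centre-stable manifold exists, is unique, and satisfies*

$$W^{cs}_{loc}(\tilde\eta^+)=w^s_{loc}(\tilde\eta^+).$$

We allow $\eta^+$ to be a sink or a source as well as a saddle. In those cases one of the variables $y,z$ below is absent.

*Proof of Theorem 3.1.*

**Coordinates.** Let $M$ and $b$ be the derivatives of $f(x,G(s))$ with respect to $x$ and $s$ at $\tilde\eta^+$. The Jacobian of (2) there is block triangular, with diagonal blocks $M$ and $\gamma'(1)$. Since $M$ is hyperbolic, $\gamma'(1)=0$.

Put $\sigma=1-s$ and write $x-\eta^+-\sigma M^{-1}b=y+z$, with $y$ and $z$ in the unstable and stable subspaces of $M$. In terms of $\xi=(y,z,\sigma)$, system (2) reads

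$$\dot y=M^+y+f_1(\xi),\qquad \dot z=M^-z+f_2(\xi),\qquad \dot\sigma=f_3(\sigma),\tag{5}$$

where the $C^1$ functions $f_i$ and their first derivatives vanish at the origin. Thus $y$ is the coordinate on $E^u$, and $\zeta=(z,\sigma)$ is the coordinate on $E^s\oplus E^c$.

Rescale time so that all eigenvalues of $M$ satisfy $|\operatorname{Re}\lambda|>2$. In the norms $\|y\|=\sup_{t\ge0}e^{2t}|e^{-tM^+}y|$ and $\|z\|=\sup_{t\ge0}e^{2t}|e^{tM^-}z|$ we have

$$\|e^{-tM^+}\|\le e^{-2t},\qquad\|e^{tM^-}\|\le e^{-2t}\qquad(t\ge0).\tag{6}$$

Use the maximum norm on products, and let $B_r=\{\|\xi\|\le r,\ \sigma\ge0\}$. Fix any $\epsilon>0$ so small that the $f_i$ are $\frac12$-Lipschitz on $B_\epsilon$. Take $N=\{\|\xi\|<\epsilon,\ \sigma\ge0\}$.

**The contraction.** The last equation of (5) does not involve $y$ or $z$. By Assumption 2.1, its solution $\sigma(t;\sigma_0)$ with initial value $\sigma_0\in[0,\epsilon]$ is *non-increasing and tends to zero*.

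For $0\le r\le\epsilon$, let $X_r$ be the set of continuous paths $\xi:[0,\infty)\to B_r$. It is complete in the metric

$$\rho(\xi,\bar\xi)=\sup_{t\ge0}e^{-t}\|\xi(t)-\bar\xi(t)\|.$$

Given $\zeta=(z_0,\sigma_0)$, define $T_\zeta\xi=(\hat y,\hat z,\hat\sigma)$ by

$$
\begin{aligned}
\hat y(t)&=-\int_t^\infty e^{(t-\tau)M^+}f_1(\xi(\tau))\,d\tau,\\
\hat z(t)&=e^{tM^-}z_0+\int_0^te^{(t-\tau)M^-}f_2(\xi(\tau))\,d\tau,\\
\hat\sigma(t)&=\sigma(t;\sigma_0).
\end{aligned}
$$

A path in $X_r$ is a fixed point of $T_\zeta$ exactly when it solves (5) with $(z(0),\sigma(0))=\zeta$. One direction follows by differentiation. For the other, apply variation of constants to $z$ from time $0$ and to $y$ from time $t_1$. As $t_1\to\infty$, the term $e^{(t-t_1)M^+}y(t_1)$ tends to zero because $y$ is bounded.

We need two estimates. First, $\|f_i\|\le r/2$ on $B_r$, so for $\xi\in X_r$ the bounds (6) give

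$$\|\hat y(t)\|\le \frac r4,\qquad\|\hat z(t)\|\le e^{-2t}\|z_0\|+(1-e^{-2t})\frac r4.\tag{7}$$

Second,

$$\rho(T_\zeta\xi,T_{\bar\zeta}\bar\xi)\le\|\zeta-\bar\zeta\|+\tfrac12\rho(\xi,\bar\xi).\tag{8}$$

To see this, note that the integrands for $\xi$ and $\bar\xi$ differ by at most $\frac12e^{-2|t-\tau|}e^\tau\rho(\xi,\bar\xi)$. The integral of $e^{-2|t-\tau|}e^\tau$ over either range is at most $e^t$. The third components differ by at most $e^{t/2}|\sigma_0-\bar\sigma_0|$, by Gronwall's inequality.

Now let $S$ be the set of points whose forward orbits stay in $N$. By its definition, $S$ is invariant relative to $N$.

**(i) $S$ is a local centre-stable manifold.** Let $\|\zeta\|<\epsilon$. By (7) and (8), $T_\zeta$ is a contraction of $X_r$ into itself whenever $\|\zeta\|\le r\le\epsilon$. So it has exactly one fixed point $\xi_\zeta$ in $X_\epsilon$, and this path stays in $B_{\|\zeta\|}\subset N$. Hence $S$ is the graph of the map $h$ that sends $\zeta$ to the $y$-component of $\xi_\zeta(0)$.

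By (8), $\rho(\xi_\zeta,\xi_{\bar\zeta})\le2\|\zeta-\bar\zeta\|$, so $h$ is Lipschitz. The formula for $\hat y(0)$ gives tangency:

$$\|h(\zeta)\|\le\tfrac12\max_{B_{\|\zeta\|}}\|f_1\|=o(\|\zeta\|).$$

**(ii) $S$ is the local stable set.** A forward orbit that stays in $B_r$ is a fixed point, so its components obey (7). Since also $\sigma(t)\to0$, the orbit stays in $B_{r/2}$ from some time on. Repeating this shows that it tends to the origin. Hence $S=w^s_{loc}(\tilde\eta^+)$.

**(iii) There is no other local centre-stable manifold.** Let $W$, the graph of $h_W$, be one. By tangency there is $r\in(0,\epsilon)$ with $\|h_W(\zeta)\|\le\|\zeta\|$ for $\|\zeta\|\le r$.

Take an orbit starting on $W$ with $\|\zeta(0)\|<r$, so that $\|\xi(0)\|<r$. Suppose there is a first time $t$ at which $\|\xi(t)\|=r$. The second bound in (7) uses the path only on $[0,t]$, so it gives $\|z(t)\|<r$. Also $\sigma(t)\le\sigma(0)<r$. The orbit is still on $W$, so $\|y(t)\|\le\|\zeta(t)\|<r$, a contradiction. The orbit therefore stays in $B_r$ and lies in $S$. Thus $h_W(\zeta)=h(\zeta)$ for $\|\zeta\|<r$.

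By (ii), every forward orbit in $S$ reaches this common part of the two graphs without leaving $N$. Invariance of $W$ relative to $N$ then gives $S\subseteq W$. Both sets are graphs over the same domain, so $S=W$. ∎

### 3.3 The manifold from the past limit system

**Theorem 3.2** ([8, Th. 3.4]). *Let $\eta^-$ be a hyperbolic sink of the past limit system, and suppose that $\tilde\eta^-=(\eta^-,-1)$ is non-hyperbolic for (2). Then there are arbitrarily small neighbourhoods $N$ of $\tilde\eta^-$ relative to which a local centre manifold exists, is unique, and satisfies*

$$W^c_{loc}(\tilde\eta^-)=w^u_{loc}(\tilde\eta^-).$$

*Proof of Theorem 3.2.* The substitution $(t,s)\mapsto(-t,-s)$ turns (2) into the compactification of $\dot x=-f(x,\Gamma(-t))$ by the map $-g(-t)$. The point $\eta^-$ becomes a source of the new future limit system. Thus $E^s$ is trivial for the new system, and its centre-stable manifolds are exactly the centre manifolds. Apply Theorem 3.1. ∎

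## 4 Further Compactifications and the Exact Decay Condition

Normality is sufficient for a smooth compactification, but it is not necessary. In the other direction, Behtash, Kamata and Martinez [1] observed that a $C^1$ compactification forces the time derivative of the vector field to be integrable. The exact condition on the input lies between normality and integrability of $|\dot\Gamma|$.

**Proposition 4.1.** *Let $\Gamma$ be bi-asymptotically constant. There is a $g$ satisfying Assumption 2.1 for which both $G$ and $\gamma$ are $C^1$ on $[-1,1]$ if and only if*

$$\sum_{k\in\mathbb Z}\ \max_{k\le t\le k+1}|\dot\Gamma(t)|<\infty.\tag{9}$$

For example, let $\dot\Gamma$ consist of bumps of width $1$ and height $j^{-2}$ placed at $t=2^j$, $j\ge1$. Then (9) holds, so Sec. 3 applies. This input is not normal, because normality implies $\dot\Gamma(t)=O(1/|t|)$.

*Proof of Proposition 4.1.* If $G$ and $\gamma$ are $C^1$, then (3) gives $|\dot\Gamma|\le C\dot g$ and $|\ddot g|\le C\dot g$ for some $C$. The second inequality implies

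$$\max_{[k,k+1]}\dot g\le e^C\big(g(k+1)-g(k)\big).$$

So the sum in (9) is at most $2Ce^C$.

Conversely, assume (9) and put $p_k=2^{-|k|}+\max_{[k,k+1]}|\dot\Gamma|$. Choose integers $K_1<K_2<\cdots$ with $\sum_{|k|\ge K_j}p_k\le2^{-j}$, and define $r_k\ge1$ by $r_k^2=1+\#\{j:K_j\le|k|\}$. Then $r_k\to\infty$ as $|k|\to\infty$, and $\sum p_kr_k^2<\infty$. Set

$$v=\sum_{k\in\mathbb Z}v_k,\qquad v_k(t)=\frac{p_kr_k^3}{r_k^2+(t-k)^2}.$$

We have

$$0<v_k\le p_kr_k,\qquad \frac{|\dot v_k(t)|}{v_k(t)}\le\frac2{\max(r_k,|t-k|)}.$$

Hence the series and its derivative converge uniformly, so $v$ is $C^1$ and tends to zero at $\pm\infty$. Also $\int_{\mathbb R}v=\pi\sum p_kr_k^2<\infty$.

Only finitely many $r_k$ lie below any given bound. Therefore $\dot v_k/v_k\to0$ uniformly in $k$ as $|t|\to\infty$, and so $\dot v/v\to0$. Finally, on $[k,k+1]$ we have $v\ge p_kr_k/2$, so $|\dot\Gamma|/v\le2/r_k\to0$. Thus (4) holds. ∎

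## 5 Conclusion

The invariant manifold theorems of [8] follow from Banach's fixed point theorem and the two estimates (7) and (8). Because the compactified time variable is prescribed and approaches its limit monotonically, Perron's operator preserves a small box without any change to the vector field. The same argument proves existence of the manifold and convergence of its orbits. It applies to every smooth compactification, and hence to every input satisfying (9). We have treated equilibria only; for more general invariant sets see [3].
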